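\documentclass[10pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\def\proof{\noindent{\bf Proof. }}
\def\cqfd{\hfill$\blacksquare$\medskip}
\def\F{{\mathcal{F}}}
\def\G{{\mathcal{G}}}
\def\V{{\mathcal{V}}}
\def\W{{\mathcal{W}}}
\def\N{{\mathcal{N}}}
\def\D{{\mathcal{D}}}
\def\O{{\mathcal{O}}}
\def\rz{{\mathbb{R}}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\eps{\varepsilon}
\def\re{{\rm Re}\,}
\def\hh{{\mathfrak{h}}}

\begin{document}
\title{A short proof of propagation of coherent states and of chaos\\
for bosons on the line with a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari and Breteaux proved that, for bosons on the line with a repulsive delta interaction, the evolution of coherent states is approximated in norm by a time-dependent Bogoliubov dynamics, and that chaos propagates in the mean field limit. We give a short proof of both results. It rests on the formula for the time derivative of the scalar product of two solutions. Applied to a solution and its translate in time and phase, this formula gives the only a priori estimate we need. Applied to two values of the semiclassical parameter $\eps$, it constructs the Bogoliubov dynamics and bounds the error at once. The error $\eps^{1/8}$ improves to $\eps^{1/6}$, for a larger class of states, and the $n$-body correlation functions converge at the rate $n^{-1/4}$.
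\end{abstract}

\section{Introduction}
The chaos conservation hypothesis says that many weakly interacting bosons which start in a product state stay close to a product state. We consider it for $n$ particles on the line with the Hamiltonian
\begin{equation}
\label{ham}
{\rm H}_n=\sum_{j=1}^n-\Delta_{x_j}+\frac1n\sum_{i<j}\delta(x_i-x_j)\qquad\mbox{on } L^2_s(\rz^n).
\end{equation}
For a normalized $\varphi_0$, let $\Psi_n^t=e^{-it{\rm H}_n}\varphi_0^{\otimes n}$, and let $\gamma_{k,n}^t$ be the partial trace of $|\Psi_n^t\ra\la\Psi_n^t|$ over $n-k$ variables. The hypothesis is that $\gamma_{k,n}^t\to|\varphi_t^{\otimes k}\ra\la\varphi_t^{\otimes k}|$ in trace norm as $n\to\infty$, where $\varphi_t$ solves the cubic NLS equation
\begin{equation}
\label{nls}
i\partial_t\varphi_t=-\Delta\varphi_t+|\varphi_t|^2\varphi_t .
\end{equation}

The problem was first studied through the BBGKY hierarchy, in \cite{ABGT} for the delta potential and in \cite{AGT} for potentials shrinking to it. A second approach, due to Hepp \cite{Hep} and Ginibre and Velo \cite{GiVe1,GiVe2}, treats $\eps=1/n$ as a semiclassical parameter and follows coherent states in Fock space. Rodnianski and Schlein \cite{RoSch} showed how to return from there to product states. Ammari and Breteaux \cite{AmBr} carried out this program for (\ref{ham}) with $\varphi_0\in H^2(\rz)$. Their main results are a norm approximation of evolved coherent states by a quadratic dynamics, with error $\eps^{1/8}$, and the propagation of chaos \cite[Propositions 6.1 and 7.1]{AmBr}. Their proof uses the commutator theorems of Nelson and Faris--Lavine, and two applications of a theory of non-autonomous Schr\"odinger equations developed from \cite{Ka}.

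Other methods have since become available. Rosenzweig \cite{Ros} proved propagation of chaos with rate $n^{-1/6}$ by combining the counting method of \cite{Pi,KnPi} with a mollification of the delta potential. His result also covers attraction and more general initial data, but it does not describe the fluctuations. Wigner measures give qualitative results for general form-bounded interactions \cite{Li,Rou}. Norm approximations at fixed particle number were proved by Lewin, Nam and Schlein \cite{LNS} for potentials with $V^2\le C(1-\Delta)$, and by Nam and Napi\'orkowski \cite{NaNa} for shrinking potentials. In one dimension the latter authors obtain an error $n^{-1/4}$ for $\varphi_0\in H^3(\rz)$, and they remark that their method extends to the delta potential and to Fock space. They use the well-posedness theorem of \cite{LNS} for the quadratic dynamics, and they estimate separately the time derivative of its generator and the commutator with the number operator.

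\bigskip

Our purpose is to prove both results of \cite{AmBr}, under the same hypotheses, by an elementary argument (Propositions \ref{coherent} and \ref{chaos}). The simplification has three sources.
\begin{itemize}
\item The cubic and quartic terms of the generator of the fluctuations are kept inside one square. Comparing a solution with its translate in time and phase then gives an exact identity for a coercive energy, valid for all weak solutions. No commutator theorem and no regularization is needed.
\item No non-autonomous equation has to be solved. The fluctuation dynamics is explicit, and the estimate which measures the error shows that it is a Cauchy family as $\eps\to0$. Its limit is the quadratic dynamics.
\item Propagation of chaos follows from the energy estimate alone, by dropping all terms but one from a sum of nonnegative terms.
\end{itemize}
Several ingredients are borrowed. The functional ``energy plus a multiple of the particle number'' and the cutoff in the particle number appear in \cite[Lemmas 6.3 and 6.4]{AmBr}, which follow \cite{GiVe2}; see also \cite{BOS,LNS,NaNa}. Deriving an energy equality by an approximation in the time variable is a classical idea for weak solutions \cite{LiMa}. The projection of a coherent state onto one sector comes from \cite{RoSch}, and the quantity that we estimate there is the counting functional of \cite{Pi}. Besides basic functional analysis, we use without proof only the standard formulas for Weyl operators and the well-posedness of (\ref{nls}) in $H^2(\rz)$.

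\bigskip

Sections \ref{prem}--\ref{sec.nls} set up the Fock space, the quantum dynamics and the classical dynamics. The energy estimate is proved in Section \ref{sec.fluct}. Coherent states are treated in Section \ref{sec.coh} and product states in Section \ref{sec.chaos}. Two short appendices contain a trace inequality and the formula for the scalar product of two solutions.

\section{Preliminaries}
\label{prem}
Scalar products and sesquilinear forms are antilinear on the left, and $q[u]:=q(u,u)$. Let $\F=\bigoplus_{n\ge0}L^2_s(\rz^n)$ be the symmetric Fock space, $\Omega$ its vacuum and $\N$ the number operator. Our creation and annihilation operators do not depend on $\eps$, so that $[a(f),a^*(g)]=\la f,g\ra$. Norms without an index are those of $\F$ or of $L^2(\rz;\F)$. Operators on $\F$ act pointwise on $L^2(\rz;\F)$. For a function $g$ and $u\in\F$ we write $gu$ for the map $x\mapsto g(x)u$.

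For $u\in\D(\N^{1/2})$, let $au\in L^2(\rz;\F)$ be the map $x\mapsto a(x)u$, where
$$
(a(x)u)^{(n)}=\sqrt{n+1}\;u^{(n+1)}(x,\cdot),\qquad\mbox{so that}\quad\|au\|=\|\N^{1/2}u\| .
$$
Let $\F_+$ be the space of those $u$ for which $au\in H^1(\rz;\F)$, and let $\F_-$ be its antidual. Writing $\partial$ for the derivative in $x$, we set
$$
\|u\|_+^2:=\|u\|^2+\|au\|^2+\|\partial au\|^2=\la u,(1+\N+{\rm d}\Gamma(-\Delta))u\ra .
$$
The components of $u\in\F_+$ have traces on the diagonal (Lemma \ref{trace}), and we define
$$
(a^2u)(x)^{(n)}:=\sqrt{(n+1)(n+2)}\;u^{(n+2)}(x,x,\cdot).
$$
Let $\G_+$ be the Hilbert space of those $u\in\F_+$ for which $\|u\|_{\G_+}^2:=\|u\|_+^2+\frac12\|a^2u\|^2$ is finite. The spaces $\F_+$ and $\G_+$ are the spaces $\F^1_+$ and $\G_+$ of \cite{AmBr}. We call $u\in\F_+$ \emph{finite} if only finitely many of its components are nonzero. Finite vectors are dense in both spaces.

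For $f\in L^2(\rz)$, let $D(f)=e^{a^*(f)-a(f)}$ be the Weyl operator. The operator denoted by $W(\frac{\sqrt2}{i\eps}\varphi)$ in \cite{AmBr} is $D(\varphi/\sqrt\eps)$. We recall the following standard facts \cite{GiVe1,RoSch}. The operator $D(f)$ is unitary, is strongly continuous in $f$, and preserves $\D(\N^{1/2})$. For $u\in\D(\N^{1/2})$ and $(t\mapsto f_t)\in C^1(\rz;L^2(\rz))$,
\begin{align}
aD(f)u&=D(f)(au+fu),\label{shift}\\
i\partial_tD(f_t)u&=D(f_t)\big[a^*(i\dot f_t)+a(i\dot f_t)+\re\la f_t,i\dot f_t\ra\big]u .\label{dweyl}
\end{align}
Finally, $(D(f)\Omega)^{(n)}=e^{-\|f\|_{L^2}^2/2}f^{\otimes n}/\sqrt{n!}$.

\begin{lem}
\label{weyl}
For $f\in H^1(\rz)$ and $u\in\G_+$,
$$
\partial aD(f)u=D(f)(\partial au+f'u),\qquad a^2D(f)u=D(f)(a^2u+2f\,au+f^2u).
$$
In particular $D(f)$ is bounded on $\G_+$, uniformly for $f$ in bounded subsets of $H^1(\rz)$.
\end{lem}
\proof
Differentiating (\ref{shift}) in $x$ gives the first formula for all $u\in\F_+$, so $D(f)$ is bounded on $\F_+$. If $u$ is finite, two applications of (\ref{shift}) give
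$$
a(x)a(y)D(f)u=D(f)(a(x)+f(x))(a(y)+f(y))u .
$$
The right side lies in $H^1(\rz^2;\F)$, and its trace on $x=y$ gives the second formula. For general $u\in\G_+$, truncate in the particle number. The right side of the second formula converges in $L^2(\rz;\F)$, and each component of the left side converges by Lemma \ref{trace}.\cqfd

\section{Many-boson system}
\label{boson}
For $\eps\in(0,1]$ consider the form
$$
\hh_\eps[u]:=\|\partial au\|^2+\frac\eps2\|a^2u\|^2 .
$$
On $L^2_s(\rz^n)\cap H^1(\rz^n)$ it is the form of $\sum_j-\Delta_{x_j}+\eps\sum_{i<j}\delta(x_i-x_j)$. It is nonnegative, and it is closed there by Lemma \ref{trace}. Let $\eps^{-1}H_\eps$ be the direct sum over $n$ of the associated self-adjoint operators. Then $H_\eps$ is the Hamiltonian of \cite{AmBr}, and $\eps^{-1}H_\eps={\rm H}_n$ on $L^2_s(\rz^n)$ when $\eps=1/n$.

The operator $H_\eps$ commutes with $\N$, and $\G_+$ is the form domain of $\eps^{-1}H_\eps+\N$. By the spectral theorem, if $\Phi_0\in\G_+$, then $\Phi_t=e^{-itH_\eps/\eps}\Phi_0$ stays bounded in $\G_+$ and
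\begin{equation}
\label{schr}
i\partial_t\la w,\Phi_t\ra=\hh_\eps(w,\Phi_t)\qquad\mbox{for all }w\in\G_+ .
\end{equation}

\section{The cubic NLS equation}
\label{sec.nls}
Fix $\varphi_0\in H^2(\rz)$. Equation (\ref{nls}) has a unique solution in $C^0(\rz;H^2(\rz))\cap C^1(\rz;L^2(\rz))$, and this solution conserves the $L^2$ norm and the energy
$$
h(\varphi):=\|\varphi'\|_{L^2}^2+P(\varphi),\qquad P(\varphi):=\tfrac12\|\varphi\|_{L^4}^4
$$
(see \cite{T,Ca}). From now on $c$ denotes positive constants depending only on $\varphi_0$, and $C_T$ denotes quantities of the form $e^{ce^{cT}}$. Both may change from line to line.

The conservation laws give $\|\varphi_t\|_{H^1}+\|\varphi_t\|_{L^\infty}+\|\varphi_t^2\|_{L^2}\le c$. Hence the equation yields $\big|\partial_t\|\varphi_{t+\tau}-\varphi_t\|_{L^2}^2\big|\le c\|\varphi_{t+\tau}-\varphi_t\|_{L^2}^2$. Applying Gronwall's lemma, dividing by $\tau^2$ and letting $\tau\to0$, we get
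\begin{equation}
\label{phidot}
\|\dot\varphi_t\|_{L^2}\le c\,e^{c|t|}.
\end{equation}
Since $\varphi\in C^0(\rz;L^\infty(\rz))$, the map $t\mapsto\varphi_t^2$ also belongs to $C^1(\rz;L^2(\rz))$.

\section{Time-dependent fluctuation dynamics}
\label{sec.fluct}
Put $D_t:=D(\varphi_t/\sqrt\eps)$ and $\omega(t):=\int_0^tP(\varphi_r)\,dr$. For $\eps\in(0,1]$ the fluctuation dynamics is the family of unitary operators
$$
\W_\eps(t,s):=e^{-i(\omega(t)-\omega(s))/\eps}\,D_t^*\,e^{-i(t-s)H_\eps/\eps}\,D_s .
$$
It satisfies $\W_\eps(t,t)=1$ and $\W_\eps(t,r)\W_\eps(r,s)=\W_\eps(t,s)$.

We describe its generator in a way that includes $\eps=0$. Let $\V_0=\F_+$, and for $\eps\in(0,1]$ let $\V_\eps$ be $\G_+$ with the norm $\|u\|_{\V_\eps}^2:=\|u\|_+^2+\eps\|a^2u\|^2$. For $\psi\in H^1(\rz)$ and $\eps\in[0,1]$, define a Hermitian form on $\V_\eps$ by
\begin{equation}
\label{theta}
\Theta_\eps^\psi[u]:=\|\partial au\|^2+\tfrac12\big\|2\psi\,au+\sqrt\eps\,a^2u\big\|^2+\re\la\psi^2u,a^2u\ra .
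\end{equation}
By (\ref{A2}) and (\ref{A3}), this form is bounded on $\V_\eps$, and it is a continuous real polynomial function of the pair $(\psi,\psi^2)\in L^2\times L^2$. We abbreviate
$$
\Theta_{\eps,t}:=\Theta_\eps^{\varphi_t},\qquad B_tu:=2\varphi_t\,au+\sqrt\eps\,a^2u .
$$
Note that $\Theta_{0,t}$ is the form of the quadratic Hamiltonian of \cite{AmBr},
$$
A_2(t)={\rm d}\Gamma(-\Delta+2|\varphi_t|^2)+\frac12\int_\rz\Big(\varphi_t(x)^2a^*(x)^2+\overline{\varphi_t(x)}^{\,2}a(x)^2\Big)dx\;:\;\F_+\to\F_- .
$$
A \emph{solution for $\Theta_\eps$} is a weak solution in $\V_\eps$ of $i\partial_tu_t=\Theta_{\eps,t}u_t$, in the sense of Definition \ref{sol}.

\begin{lem}
\label{generator}
If $\eps\in(0,1]$, $s\in\rz$ and $\Psi\in\G_+$, then $u_t=\W_\eps(t,s)\Psi$ is a solution for $\Theta_\eps$.
\end{lem}
\proof
By Lemma \ref{weyl} and Section \ref{boson}, $u_t$ is bounded in $\G_+$ and continuous in $\F$. For $v\in\G_+$, Lemma \ref{weyl}, an integration by parts and (\ref{nls}) give
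\begin{align*}
\hh_\eps[D_tv]&=\|\partial av+\eps^{-1/2}\varphi_t'v\|^2+\tfrac12\|B_tv+\eps^{-1/2}\varphi_t^2v\|^2\\
&=\Theta_{\eps,t}[v]+2\eps^{-1/2}\re\la i\dot\varphi_tv,av\ra+\eps^{-1}h(\varphi_t)\|v\|^2 .
\end{align*}
Now $h(\varphi_t)=\la\varphi_t,i\dot\varphi_t\ra-P(\varphi_t)$. So polarization and (\ref{dweyl}) yield, for $w,v\in\G_+$,
\begin{equation}
\label{conj}
\hh_\eps(D_tw,D_tv)-\la i\partial_tD_tw,D_tv\ra=\Theta_{\eps,t}(w,v)-\eps^{-1}P(\varphi_t)\la w,v\ra .
\end{equation}
Let $\Phi_t=e^{-i(t-s)H_\eps/\eps}D_s\Psi$. The increment of $\la D_tw,\Phi_t\ra$ between $t$ and $t+\tau$ is
$$
\la D_{t+\tau}w-D_tw,\Phi_{t+\tau}\ra+\la D_tw,\Phi_{t+\tau}-\Phi_t\ra .
$$
Hence, by (\ref{dweyl}) and (\ref{schr}), $i\partial_t\la D_tw,\Phi_t\ra$ exists and equals the left side of (\ref{conj}) with $v=D_t^*\Phi_t$. The phase in $\W_\eps$ cancels the last term of (\ref{conj}), and we obtain $i\partial_t\la w,u_t\ra=\Theta_{\eps,t}(w,u_t)$.\cqfd

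The next lemma is the only a priori estimate in the paper.

\begin{lem}
\label{energy}
Let $\eps\in[0,1]$ and let $u$ be a solution for $\Theta_\eps$. Then $u\in C^0(\rz;\V_\eps)$ and
$$
\|u_t\|_{\V_\eps}\le C_T\|u_s\|_{\V_\eps}\qquad\mbox{for }|t|,|s|\le T .
$$
\end{lem}
\proof
By (\ref{A3}) and Young's inequality, $|\la\varphi_t^2v,a^2v\ra|\le\frac12\|\partial av\|^2+c\|(\N+1)^{1/2}v\|^2$. So we can fix $\lambda>0$, depending only on $\varphi_0$, such that
$$
E_t[v]:=\Theta_{\eps,t}[v]+\lambda\|(\N+1)^{1/2}v\|^2\ \ge\ \tfrac12\big(\|v\|_+^2+\|B_tv\|^2\big).
$$
Since $\|\varphi_t\,av\|\le c\|v\|_+$, it follows that
\begin{equation}
\label{coercive}
c^{-1}\|v\|_{\V_\eps}^2\le E_t[v]\le c\|v\|_{\V_\eps}^2 .
\end{equation}

For $\tau\in\rz$ set
$$
Z_\tau:=e^{-i\lambda\tau(\N+1)},\qquad u_r^\tau:=Z_\tau u_{r+\tau},\qquad\psi_r^\tau:=e^{-i\lambda\tau}\varphi_{r+\tau}.
$$
We have $aZ_\tau=e^{-i\lambda\tau}Z_\tau a$ and $a^2Z_\tau=e^{-2i\lambda\tau}Z_\tau a^2$. So (\ref{theta}) is unchanged when $(\psi,u)$ is replaced by $(e^{-i\lambda\tau}\psi,Z_\tau u)$. Therefore $u^\tau$ is a solution for the family of forms $r\mapsto\Theta_\eps^{\psi_r^\tau}$, and Lemma \ref{overlap} gives
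\begin{equation}
\label{translate}
i\la u_t,u_t^\tau\ra-i\la u_s,u_s^\tau\ra=\int_s^t\big(\Theta_\eps^{\psi_r^\tau}-\Theta_\eps^{\varphi_r}\big)(u_r,u_r^\tau)\,dr .
\end{equation}
Both sides vanish at $\tau=0$, and we differentiate them there. On the left,
$$
\frac i\tau\la u_t,u_t^\tau-u_t\ra=i\Big\la\frac{Z_{-\tau}-1}{\tau}u_t,u_{t+\tau}\Big\ra+i\Big\la u_t,\frac{u_{t+\tau}-u_t}{\tau}\Big\ra\longrightarrow\lambda\|(\N+1)^{1/2}u_t\|^2+\Theta_{\eps,t}[u_t]=E_t[u_t].
$$
For the second term this is the equation, tested against $w=u_t$. For the first, we use that $(\N+1)^{-1/2}\tau^{-1}(Z_{-\tau}-1)u_t$ converges strongly in $\F$, while $(\N+1)^{1/2}u_{t+\tau}$ converges weakly.

On the right, the map $(r,\tau)\mapsto(\psi_r^\tau,(\psi_r^\tau)^2)\in L^2\times L^2$ is of class $C^1$. Hence $\tau^{-1}(\Theta_\eps^{\psi_r^\tau}-\Theta_\eps^{\varphi_r})$ converges in norm, locally uniformly in $r$, to the form
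$$
\Xi_r[v]=2\re\la\eta_r\,av,B_rv\ra+2\re\la\varphi_r\eta_rv,a^2v\ra,\qquad\eta_r:=\dot\varphi_r-i\lambda\varphi_r .
$$
Moreover $u_r^\tau\to u_r$ weakly in $\V_\eps$, with locally uniform bounds. By dominated convergence,
\begin{equation}
\label{identity}
E_t[u_t]-E_s[u_s]=\int_s^t\Xi_r[u_r]\,dr .
\end{equation}

By (\ref{A2}), (\ref{A3}), (\ref{phidot}) and (\ref{coercive}),
$$
|\Xi_r[v]|\le c\|\eta_r\|_{L^2}\|v\|_{\V_\eps}^2\le c\,e^{c|r|}E_r[v],
$$
and Gronwall's lemma gives the estimate. Finally, (\ref{identity}) and the norm continuity of $t\mapsto E_t$ imply that $E_s[u_t]\to E_s[u_s]$ as $t\to s$. Since $E_s^{1/2}$ is an equivalent Hilbert norm on $\V_\eps$ and $u$ is weakly continuous, $u$ is strongly continuous.\cqfd

\section{Propagation of coherent states}
\label{sec.coh}
Part (i) below is the existence statement of \cite[Proposition 5.5]{AmBr}. Part (ii) contains \cite[Proposition 6.1]{AmBr}, because $\eps^{1/6}\le\eps^{1/8}$ and $\|\Psi\|_+\le\|\Psi\|_{\G_+}$.

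\begin{prop}
\label{coherent}
Let $\varphi_0\in H^2(\rz)$. There is $c>0$, depending only on $\varphi_0$, such that the following hold.

\noindent
(i) There is a unique family $U_2(t,s)$ of unitary operators on $\F$ such that, for $s\in\rz$ and $\Psi\in\F_+$, the map $v_t=U_2(t,s)\Psi$ belongs to $C^0(\rz;\F_+)\cap C^1(\rz;\F_-)$ and solves
$$
i\partial_tv_t=A_2(t)v_t,\qquad v_s=\Psi .
$$
It satisfies $U_2(t,r)U_2(r,s)=U_2(t,s)$ and $\|U_2(t,0)\Psi\|_+\le e^{ce^{c|t|}}\|\Psi\|_+$.

\noindent
(ii) For all $t\in\rz$, $\eps\in(0,1]$ and $\Psi\in\F_+$,
$$
\Big\|e^{-itH_\eps/\eps}D\Big(\frac{\varphi_0}{\sqrt\eps}\Big)\Psi-e^{i\omega(t)/\eps}D\Big(\frac{\varphi_t}{\sqrt\eps}\Big)U_2(t,0)\Psi\Big\|\le e^{ce^{c|t|}}\,\eps^{1/6}\,\|\Psi\|_+ .
$$
\end{prop}

Both parts come from one comparison.

\begin{lem}
\label{cauchy}
For $0<\eps'\le\eps\le1$, $\Psi\in\G_+$ and $|t|,|s|\le T$,
$$
\|\W_\eps(t,s)\Psi-\W_{\eps'}(t,s)\Psi\|\le C_T\,\eps^{1/6}\|\Psi\|_{\V_\eps}.
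$$
\end{lem}
\proof
Let $\nu\ge1$ and $u,v\in\G_+$. From (\ref{theta}),
$$
(\Theta_{\eps,t}-\Theta_{0,t})(u,v)=\sqrt\eps\,\la\varphi_t\,au,a^2v\ra+\sqrt\eps\,\la a^2u,\varphi_t\,av\ra+\frac\eps2\la a^2u,a^2v\ra .
$$
If $u$ or $v$ has at most $\nu$ particles, only the components of $u$ and $v$ with at most $\nu+1$ particles contribute. In that case (\ref{A4}) gives
\begin{equation}
\label{remainder}
|(\Theta_{\eps,t}-\Theta_{0,t})(u,v)|\le c\,(\sqrt{\eps\nu}+\eps\nu)\|u\|_+\|v\|_+ .
\end{equation}

Let $R:=\chi(\N)$ with $\chi(m)=\max(1-m/\nu,0)$, and let $R':=\chi(\N)-\chi(\N+2)$. Then $R'$ has norm at most $2/\nu$ on $\F_+$. Only the last term of (\ref{theta}) changes the particle number when $\eps=0$. So, by (\ref{A3}),
\begin{equation}
\label{commut}
|\Theta_{0,t}(Ru,v)-\Theta_{0,t}(u,Rv)|=\tfrac12\big|\la\varphi_t^2R'u,a^2v\ra-\la a^2u,\varphi_t^2R'v\ra\big|\le\frac c\nu\|u\|_+\|v\|_+ .
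\end{equation}

Now take $u_t=\W_\eps(t,s)\Psi$ and $v_t=\W_{\eps'}(t,s)\Psi$. By Lemmas \ref{generator} and \ref{energy}, $\|u_t\|_+$ and $\|v_t\|_+$ are at most $C_T\|\Psi\|_{\V_\eps}$. Lemma \ref{overlap}, together with (\ref{remainder}) for $\eps$ and $\eps'$ and with (\ref{commut}), gives
$$
|\la u_t,Rv_t\ra-\la\Psi,R\Psi\ra|=\Big|\int_s^t\big(\Theta_{\eps',r}(Ru_r,v_r)-\Theta_{\eps,r}(u_r,Rv_r)\big)dr\Big|\le C_T\Big(\frac1\nu+\sqrt{\eps\nu}+\eps\nu\Big)\|\Psi\|_{\V_\eps}^2 .
$$
Since $0\le1-R\le\N/\nu$, the same bound holds with $R$ replaced by $1$. We choose $\nu=\eps^{-1/3}$ and conclude with $\|u_t-v_t\|^2=2\re(\|\Psi\|^2-\la u_t,v_t\ra)$.\cqfd

\noindent
{\bf Proof of Proposition \ref{coherent}.}
Since $\G_+$ is dense in $\F$, Lemma \ref{cauchy} shows that the unitary operators $\W_\eps(t,s)$ have a strong limit $U_2(t,s)$ as $\eps\to0$. The limit is isometric and inherits the composition law, so it is unitary with inverse $U_2(s,t)$. The estimate of Lemma \ref{cauchy} holds with $U_2$ in place of $\W_{\eps'}$.

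Let $\Psi\in\F_+$ and $\Psi_\eps:=1_{[0,1/\eps]}(\N)\Psi$. Then $\|\Psi-\Psi_\eps\|\le\sqrt\eps\,\|\Psi\|_+$, and $\|\Psi_\eps\|_{\V_\eps}^2\le2\|\Psi\|_+^2$ by (\ref{A4}). Put $u_t^\eps=\W_\eps(t,s)\Psi_\eps$ and $v_t=U_2(t,s)\Psi$. For $|t|,|s|\le T$, Lemmas \ref{cauchy} and \ref{energy} give
\begin{equation}
\label{limit}
\|u_t^\eps-v_t\|\le C_T\,\eps^{1/6}\|\Psi\|_+,\qquad\|u_t^\eps\|_+\le C_T\|\Psi\|_+ .
\end{equation}
The left side in (ii) equals $\|\W_\eps(t,0)\Psi-U_2(t,0)\Psi\|$. As $\|\W_\eps(t,s)\Psi-u_t^\eps\|\le\sqrt\eps\,\|\Psi\|_+$, the estimate in (ii) follows.

It remains to identify $U_2$. By (\ref{limit}), $v$ is continuous in $\F$, $u_t^\eps\to v_t$ weakly in $\F_+$, and $\|v_t\|_+\le C_T\|\Psi\|_+$. For a fixed finite vector $w$, Lemma \ref{generator} and (\ref{remainder}) give
$$
i\la w,u_t^\eps-\Psi_\eps\ra=\int_s^t\Theta_{0,r}(w,u_r^\eps)\,dr+O(\sqrt\eps).
$$
We let $\eps\to0$ by dominated convergence, and then extend the identity to all $w\in\F_+$ by density. Thus $v$ is a solution for $\Theta_0$ with $v_s=\Psi$. It is continuous in $\F_+$ by Lemma \ref{energy}, and hence of class $C^1$ in $\F_-$ by the equation. Uniqueness holds because the difference of two solutions has constant norm, by Lemma \ref{overlap}.\cqfd

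\begin{remark}
The double exponential comes only from (\ref{phidot}). Any bound $\sup_t\|\dot\varphi_t\|_{L^2}\le c$, such as the one provided by the higher conservation laws of (\ref{nls}), turns every $C_T$ into $e^{c(1+T)}$.
\end{remark}

\section{Propagation of chaos}
\label{sec.chaos}
Let $b(z)=\la z^{\otimes p},\tilde b\,z^{\otimes p}\ra$, where $\tilde b$ is a bounded operator on $L^2_s(\rz^p)$. Its Wick quantization with parameter $\eps$ is the number-preserving operator $b^{Wick}$ such that
\begin{equation}
\label{wick}
\la\Phi,b^{Wick}\Phi\ra=\eps^p\frac{n!}{(n-p)!}\la\Phi,(\tilde b\otimes1)\Phi\ra\qquad\mbox{for }\Phi\in L^2_s(\rz^n),\ n\ge p,
\end{equation}
and which vanishes for $n<p$. The following statement contains \cite[Proposition 7.1]{AmBr}. Its proof does not use Section \ref{sec.coh}.

\begin{prop}
\label{chaos}
Let $\varphi_0\in H^2(\rz)$ with $\|\varphi_0\|_{L^2}=1$. There is $c>0$, depending only on $\varphi_0$, such that for $1\le k\le n$ and $t\in\rz$,
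$$
{\rm Tr}\,\Big|\gamma_{k,n}^t-|\varphi_t^{\otimes k}\ra\la\varphi_t^{\otimes k}|\Big|\le e^{ce^{c|t|}}\sqrt k\;n^{-1/4}.
$$
In particular, with $\eps=1/n$, we have $\lim_{n\to\infty}\la\Psi_n^t,b^{Wick}\Psi_n^t\ra=b(\varphi_t)$ for every $b$ as above.
\end{prop}
\proof
Let $\eps=1/n$, $\Phi_t=e^{-itH_\eps/\eps}D_0\Omega$ and $u_t=\W_\eps(t,0)\Omega$, so that $\Phi_t$ equals $D_tu_t$ up to a phase. Since $H_\eps$ preserves the particle number,
$$
\Phi_t^{(n)}=\sqrt{\pi_n}\;\Psi_n^t,\qquad\pi_n:=\frac{e^{-n}n^n}{n!}\ge\frac1{e\sqrt n}.
$$
Let $Q=1-|\varphi_t\ra\la\varphi_t|$ act on the variable $x$ of $L^2(\rz;\F)$, and let $Q_j$ be the same projection acting on the $j$-th particle. By (\ref{shift}), $aD_tu_t=D_t(au_t+\sqrt n\,\varphi_tu_t)$, and $Q$ annihilates the second term. Therefore, by Lemmas \ref{generator} and \ref{energy},
$$
n\pi_n\|Q_1\Psi_n^t\|^2\le\sum_{m\ge1}m\|Q_1\Phi_t^{(m)}\|^2=\|Qa\Phi_t\|^2=\|Qau_t\|^2\le\|u_t\|_+^2\le C_{|t|}.
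$$
Hence $\|Q_1\Psi_n^t\|^2\le C_{|t|}\,n^{-1/2}$.

Let $\Pi=\prod_{j=1}^k(1-Q_j)$. Since $1-\Pi\le\sum_{j=1}^kQ_j$ and $\Psi_n^t$ is symmetric, $\|(1-\Pi)\Psi_n^t\|\le C_{|t|}\sqrt k\,n^{-1/4}$. For a bounded operator $\O$ on $L^2(\rz^k)$, the operator $X=\O\otimes1-\la\varphi_t^{\otimes k},\O\varphi_t^{\otimes k}\ra$ satisfies $\Pi X\Pi=0$. Thus
$$
|\la\Psi_n^t,X\Psi_n^t\ra|\le2\|X\|\,\|(1-\Pi)\Psi_n^t\|\le4\|\O\|\,\|(1-\Pi)\Psi_n^t\| .
$$
Taking the supremum over $\|\O\|\le1$ gives the trace norm bound. The last assertion follows from (\ref{wick}), because $n^{-p}\,n!/(n-p)!\to1$.\cqfd

\appendix
\begin{center}
{\bf\Large Appendix}
\end{center}

\section{Elementary estimates}
\begin{lem}
\label{trace}
For $u\in\F_+$,
\begin{equation}
\label{A1}
\sup_{x\in\rz}\|a(x)u\|^2\le\|au\|\,\|\partial au\|,\qquad\|(\N+1)^{-1/2}a^2u\|^2\le\|au\|\,\|\partial au\| .
\end{equation}
Consequently, for $u,v\in\F_+$, $g\in L^2(\rz)$ and $\nu\ge1$,
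\begin{align}
\|g\,au\|&\le\|g\|_{L^2}\|u\|_+,\label{A2}\\
|\la gu,a^2v\ra|&\le\|g\|_{L^2}\|(\N+1)^{1/2}u\|\,\|av\|^{1/2}\|\partial av\|^{1/2}\le\|g\|_{L^2}\|u\|_+\|v\|_+,\label{A3}\\
\|a^2u\|&\le\sqrt\nu\,\|u\|_+\qquad\mbox{if }u^{(n)}=0\mbox{ for all }n>\nu+1.\label{A4}
\end{align}
The pairing in (\ref{A3}) means $\la(\N+1)^{1/2}gu,(\N+1)^{-1/2}a^2v\ra$.
\end{lem}
\proof
If $f$ is an $H^1$ function on $\rz$ with values in a Hilbert space, then
$$
2\|f(x)\|^2=\int_{-\infty}^x(\|f(y)\|^2)'\,dy-\int_x^\infty(\|f(y)\|^2)'\,dy\le2\|f\|_{L^2}\|f'\|_{L^2}.
$$
Taking $f=au$ gives the first inequality in (\ref{A1}). Next take $f(x_1)=u^{(n)}(x_1,x_2,\cdot)$, evaluate at $x_1=x_2$ and integrate in $x_2$. By the Cauchy--Schwarz inequality,
$$
\int_\rz\|u^{(n)}(x,x,\cdot)\|_{L^2(\rz^{n-2})}^2\,dx\le\|u^{(n)}\|\,\|\partial_{x_1}u^{(n)}\| ,
$$
first for smooth functions and then by density. Multiplying by $n$, summing over $n\ge2$ and using Cauchy--Schwarz once more, we get the second inequality in (\ref{A1}). The estimates (\ref{A2})--(\ref{A4}) follow directly from (\ref{A1}).\cqfd

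\section{Non-autonomous Schr\"odinger equation}
Let $\V$ be a separable Hilbert space, continuously and densely embedded in $\F$. Let $(q_t)_{t\in\rz}$ and $(\tilde q_t)_{t\in\rz}$ be norm continuous families of bounded Hermitian forms on $\V$.

\begin{defn}
\label{sol}
A map $u:\rz\to\V$ is a solution for $q$ if it is locally bounded in $\V$, continuous in $\F$, and
$$
i\la w,u_t-u_s\ra=\int_s^tq_r(w,u_r)\,dr\qquad\mbox{for all }w\in\V\mbox{ and }s,t\in\rz .
$$
\end{defn}
The first two conditions imply that $u$ is weakly continuous in $\V$. So the integrand is continuous, and the third condition is equivalent to $i\partial_t\la w,u_t\ra=q_t(w,u_t)$ for all $t$. We need no existence theorem for such equations, only the usual product rule.

\begin{lem}
\label{overlap}
Let $u$ be a solution for $q$ and $v$ a solution for $\tilde q$. Let $R$ be a bounded self-adjoint operator on $\F$ which restricts to a bounded operator on $\V$. Then
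$$
i\la u_t,Rv_t\ra-i\la u_s,Rv_s\ra=\int_s^t\big(\tilde q_r(Ru_r,v_r)-q_r(u_r,Rv_r)\big)\,dr .
$$
In particular, $\|u_t\|$ is constant.
\end{lem}
\proof
Let $F(t)=\la u_t,Rv_t\ra$. Testing the equation for $v$ against $Ru_t$ and the equation for $u$ against $Rv_{t+\tau}$, we find
$$
i\big(F(t+\tau)-F(t)\big)=\int_t^{t+\tau}\tilde q_r(Ru_t,v_r)\,dr-\int_t^{t+\tau}q_r(u_r,Rv_{t+\tau})\,dr .
$$
Hence $F$ is locally Lipschitz. The map $r\mapsto u_r\in\V$ is weakly continuous and $\V$ is separable. So this map is strongly measurable, and almost every $t$ is one of its Lebesgue points. At such a point, divide by $\tau$ and let $\tau\to0$. The weak continuity of $v$ in $\V$ gives $iF'(t)=\tilde q_t(Ru_t,v_t)-q_t(u_t,Rv_t)$, and it remains to integrate.\cqfd

\end{document}
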